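\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\I}{\mathbf I}
\newcommand{\g}{\mathbf g}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Kato square root estimates with leading coefficients beyond BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\nabla\cdot((\A+\D)\nabla\ )$ in $\R^n$, with $\A$ real, bounded and coercive and $\D$ real, skew-symmetric and in $BMO+L^q$. We show that the domain of $\sqrt L$ contains the functions in $H^1$ with gradient in $L^p$, with the corresponding estimate, whenever $\frac2p+\frac3q<1$. In every dimension $n\ge3$ this fails when $\frac2p+\frac3q>1$. In particular, $q=3$ is the threshold for test functions to lie in the domain.
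\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and let $\A$ be a measurable real $n\times n$ matrix on $\R^n$ with
\begin{equation}\label{ell}
\A\xi\cdot\xi\ge\lambda|\xi|^2\quad(\xi\in\R^n),\qquad\|\A\|_\infty\le\lambda^{-1}.
\end{equation}
Given a real skew-symmetric matrix $\D$ in $L^2_{loc}$, put
\begin{equation}\label{op}
Lu=-\nabla\cdot((\A+\D)\nabla u).
\end{equation}
Thus $\D$ is the stream matrix of a divergence-free drift. Kato's problem concerns the inequality
\begin{equation}\label{kato}
\|\sqrt Lf\|_2\le N\|\nabla f\|_2 .
\end{equation}
For bounded coefficients it was settled in \cite{HLM,AHLMT}. Escauriaza and Hofmann \cite{EH} proved it for $\D$ in $BMO$, with $\A$ allowed to be complex. For real coefficients their theorem was carried to $L^p$ in \cite{HLMP}, and a parabolic version is in \cite{AN}.

These works use the boundedness of the form of $L$ on $\dot H^1$, which holds only when $\D$ has the same divergence as a matrix in $BMO$ \cite{MV}. Here we leave that class and take
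\begin{equation}\label{hyp}
\D=\D_1+\D_2,\qquad\|\D_1\|_{BMO}\le\lambda^{-1},\qquad\D_2\in L^q(\R^n),
\end{equation}
with both terms real and skew-symmetric. For $q<n$ the drift is supercritical.

A \emph{realization} of \eqref{op} is an m-accretive operator in $L^2$, with domain in $H^1$, which acts by \eqref{op} in the sense of distributions. Weak solutions need not be unique for unbounded $\D$, and we follow Zhikov \cite{Zh} in selecting them by approximation. Choose $\A^j,\D_1^j,\D_2^j$ smooth and bounded with all their derivatives, satisfying \eqref{ell} and \eqref{hyp} with $\lambda/2$ in place of $\lambda$, and such that $\A^j\to\A$ and $\D_1^j\to\D_1$ in $L^2_{loc}$ and $\D^j_2\to\D_2$ in $L^q$. Truncation and mollification provide such sequences. A strong resolvent limit of the corresponding operators is an \emph{approximable} realization. We check below that these exist. When $\D_2=0$ there is only one, the operator of \cite{EH}.

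\begin{theorem}\label{T1}
Assume \eqref{ell} and \eqref{hyp}, and let $q<\infty$ and $p\le\infty$ satisfy
\[
\frac2p+\frac3q<1 .
\]
If $L$ is an approximable realization of \eqref{op}, every $f\in H^1(\R^n)$ with $\nabla f\in L^p(\R^n)$ is in the domain of $\sqrt L$, and
\begin{equation}\label{main}
\|\sqrt Lf\|_2\le N\Big(\|\nabla f\|_2+\|\D_2\|_q^{\,q(\frac12-\frac1p)}\|\nabla f\|_p\Big),\qquad N=N(n,\lambda,p,q).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge3$, $2\le q<\infty$, $2\le p\le\infty$ and $\frac2p+\frac3q>1$. There are a skew-symmetric $\D\in L^q$ and a function $f\in W^{1,p}$, both compactly supported, such that $f$ is not in the domain of $\sqrt L$ for any realization of \eqref{op} with $\A=\I$. When $q<3$ one can take $f\in C_0^\infty$.
\end{theorem}

With $\D_2=0$, Theorem \ref{T1} gives back the real case of the theorem of \cite{EH}. It also applies to $-\Delta-\mathbf b\cdot\nabla$ for every divergence-free $\mathbf b\in L^2(\R^3)$, with $q=6$ and $p>4$. We do not treat complex $\A$, the borderline $\frac2p+\frac3q=1$, or the sharpness of the range for $n=2$.

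The $T(b)$ argument of \cite{AHLMT,EH} is replaced by an argument on the paths of the diffusion. Where $\D$ has size $K$, the scales split into about $K$ groups. In each group there are $n$ caloric functions which behave along the paths like a Brownian motion. Conditioning the path on its endpoint forces that motion to hit a target, and this uses up nearly all the information allowed by Nash's bound $t^{-n/2}$. What remains bounds the square function by about $K^2$ per group. This is the origin of the exponent $3$.

Several ideas are borrowed. The matrices $\C(I)$ below are path-space versions of the subadditive quantities of homogenization \cite{FP,AK}. Entropy was used to count harmonic functions in \cite{BDKY}. Lemma \ref{Ldisp} is a pathwise form of Nash's moment bound \cite{Na}, which T\'oth \cite{To} extended to unbounded stream matrices. Iterated laminates were used to find critical exponents in \cite{Fa}. We also need two known results.

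\begin{proposition}[\cite{ADM}]\label{Psq}
Let $L$ be m-accretive in a Hilbert space and let $\phi(z)$ be $z/(1+z)$, $1-e^{-z}$ or $e^{-z/2}(1-e^{-z/4})^2$. Then $f$ is in the domain of $\sqrt L$ exactly when $\int_0^\infty\|\phi(tL)f\|^2\,dt/t^2$ is finite, and this integral is comparable to $\|\sqrt Lf\|^2$ with absolute constants.
\end{proposition}

\begin{proposition}[\cite{Do}]\label{Pdo}
For $\Phi$ Lipschitz on $\R$, let $\rho\,\beta(\tau,\rho)$ be the uniform distance on $[\tau-\rho,\tau+\rho]$ from $\Phi$ to the affine functions. Then $\iint\beta^2\,d\tau\,d\rho/\rho\le N\int|\Phi'|^2$.
\end{proposition}

Below, $N$ depends at most on $n,\lambda,p,q$. We write $\delta(Q)$ for the side length of a cube and $m_I$ for the mean over $I$. We set $r=q(1-2/p)$, so that $3<r\le q$.

\section{Proof of Theorem \ref{T1}}

We move the skew-symmetric part of $\A$ into $\D_1$. For the moment we assume that the coefficients are smooth and bounded with all their derivatives. Put $\B=\A+\D$. The kernel $p_t(x,y)$ of $P_t=e^{-tL}$ has integral $1$ in each variable. Nash's argument \cite{Na}, in which $\D$ cancels, gives
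\begin{equation}\label{nash}
0<p_t(x,y)\le Nt^{-n/2}.
\end{equation}

Let $X$ be the diffusion generated by $-L$, with filtration $\mathcal F_s$ and laws $\PP^x$. The measure $\PP=\int\PP^x\,dx$ is stationary. Given a time $b$, let $\PP_y$ be the probability obtained by conditioning $\PP$ on $X_b=y$. Its density on $\mathcal F_s$, $s<b$, is $p_{b-s}(X_s,y)$. Under $\PP_y$ the reversed path is the diffusion of $L^*$ started at $y$.

Let $W$ be the martingale part of $X$. For a vector field $\g(s,x)$ put $M^\g=\int\A^{-1}\g(s,X_s)\cdot dW_s$, so that $d\langle M^\g,u(X)\rangle=2\g\cdot\nabla u\,ds$. Let $M^{*\g}$ be the same martingale for the reversed path. A subscript $I$ on a process denotes its increment over the interval $I$. We use the identity of Lyons and Zheng \cite{LZ},
\begin{equation}\label{LZ}
M_I^\g+M_I^{*\g}=-2\int_I\nabla\cdot\g(s,X_s)\,ds .
\end{equation}
It holds in the presence of $\D$ because the Stratonovich integrals of $\A^{-1}\g$ along the path and its reversal add up to zero, and the drifts due to $\D$ in the two directions are opposite.

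The letter $\cE$ denotes any random variable with $\cE\ge1$ and $\E_ye^{\cE/N}\le N$.

\begin{lemma}\label{Linfo}
Let $s<s'<b$ and let $\Lambda\ge0$ be $\mathcal F_{s'}$-measurable, possibly depending on $y$, with $\E[\Lambda|\mathcal F_s]\le1$. Put $d_s=|X_s-y|/\sqrt{b-s}$. Then, under $\PP_y$,
\[
\log\Lambda\le\frac n2\log\frac{b-s}{b-s'}+(n+1)\log(1+d_s)+\cE .
\]
\end{lemma}

\begin{proof}
By \eqref{nash}, $\E_y[\Lambda(1+d_s)^{-n-1}]\le N(b-s')^{-n/2}\,\E(1+d_s)^{-n-1}$. By stationarity the last expectation is $N(b-s)^{n/2}$.
\end{proof}

Take $s'=(s+b)/2$ and a continuous real martingale $Z$ on $[s,s']$ with $Z_s=0$. Put $v=1+\langle Z\rangle/(b-s)$. The process $v^{-1/2}\exp(Z^2/(2v(b-s)))$ is a Gaussian average in $\theta$ of $e^{\theta Z-\theta^2\langle Z\rangle/2}$, hence a supermartingale. The square root of its supremum therefore has conditional mean at most $2$, and Lemma \ref{Linfo} gives
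\begin{equation}\label{self}
\sup Z^2\le N(b-s)\,v_{s'}\big(\log v_{s'}+\log(1+d_s)+\cE\big).
\end{equation}
For martingales of the reversed path this holds directly, without the term in $d_s$.

Put $\mu_s=(2+|\D(X_s)|)^3$ and $\Theta(a,b)=m_{[a,b]}(\mu)^{1/3}$.

\begin{lemma}\label{Ldisp}
Let $\Theta=\Theta(a,b)$ and $|\g|\le2+|\D|$. Under $\PP_y$,
\[
\sup_{a\le s\le b}|X_s-y|+\Big|\int_a^b\nabla\cdot\g(s,X_s)\,ds\Big|\le N\sqrt{b-a}\;\Theta\,(\log\Theta+\cE)^{1/2}.
\]
By time reversal, the same holds under $\PP^x$ with $a=0$ and $x$ in place of $y$.
\end{lemma}

\begin{proof}
By scaling let $b-a=1$, and call the supremum $d$. On the interval $[b-2^{-j},b-2^{-j-1}]$, H\"older's inequality gives $\int\mu^{2/3}\le2^{-j/3}\Theta^2$. At its left endpoint $d_s\le2^{j/2}d$. By \eqref{self}, the oscillations of $M^\g$ and $M^{*\g}$ over that interval are at most
\[
N2^{-j/6}\Theta\,\big(j+\log\Theta+\log(1+d)+\cE_j\big)^{1/2}.
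\]
We sum in $j$, noting that convex combinations of the $\cE_j$ are again of type $\cE$. The $i$th coordinate of $X$ has the same increments as $M^{\A e_i}+\int\nabla\cdot(\B e_i)$. So \eqref{LZ} gives $d\le N\Theta(\log\Theta+\log(1+d)+\cE)^{1/2}$. This implies the bound for $d$, and then \eqref{LZ} gives the bound for the integral.
\end{proof}

Define
\[
w=|\D_2|^r+\sup_{t>0}\frac1t\int_0^t(P_s+P_s^*)(2+|\D_2|)^3\,ds .
\]
The maximal ergodic theorem in $L^{q/3}$ and the inequality $x\le1+x^{r/3}$ show that
\begin{equation}\label{w}
1\le w\le N+w_0,\qquad\|w_0\|_{q/r}\le N\|\D_2\|_q^r .
\end{equation}
We claim that, for the diffusions of both $L$ and $L^*$,
\begin{equation}\label{mom}
\E^x\sup_{s\le t}|X_s-x|^{5/2}\le Nt^{5/4}w(x).
\end{equation}
Scale to $t=1$ and subtract from $\D_1$ its mean over $B_1(x)$, which does not change $L$. By the John--Nirenberg inequality, $\int e^{|\D_1(z)|/N}(1+|z-x|)^{-n-1}dz\le N$. Together with \eqref{nash}, this gives $\Theta\le\Theta_2+N\log(e+d)+\xi$. Here $d=\sup_{s\le1}|X_s-x|$, $\Theta_2$ is formed with $\D_2$ alone, and each moment of $\xi\ge0$ is bounded. Lemma \ref{Ldisp} now gives $d\le N\cE^2(\Theta_2+\xi)^{11/10}$. Since $\E^x\Theta_2^3\le w(x)$, \eqref{mom} follows from H\"older's inequality.

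We can now see that approximable realizations exist. For $f\in C_0^\infty$, the functions $(1+L_j)^{-1}f$ are bounded in $H^1\cap L^\infty$. They are tight in $L^1$ by \eqref{w} and \eqref{mom}. Thus a subsequence of the resolvents converges strongly to an operator $R$. Since $u=Rf$ is a weak solution of $u+Lu=f$, $R$ is injective. Since $\Re\langle Rf,f\rangle\ge\|Rf\|_2^2$, the operator $R^{-1}-1$ is m-accretive.

The main estimate is the following lemma, in which $\mathbb T=\R^n/\mathbb Z^n$.

\begin{lemma}\label{Lcore}
If $\B$ and the real function $f$ are smooth and periodic and $|\nabla f|\le1$, then
\[
\int_0^\infty\|f-P_t^*f\|^2_{L^2(\mathbb T)}\frac{dt}{t^2}\le N\int_{\mathbb T}(2+|\D|)^r\,dx .
\]
\end{lemma}

We first deduce Theorem \ref{T1}. The lemma extends to Lipschitz $f$ by Fatou's lemma, and to $P_t$ by symmetry. It implies that, for a cube $Q$, a fixed $N_0$ and $|\nabla g|\le1$,
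\begin{equation}\label{carl}
\int_0^{N_0\delta(Q)^2}\!\!\int_Q|g-P_tg|^2\,\frac{dx\,dt}{t^2}\le N\int_{3Q}w\,dx .
\end{equation}
Indeed, take a cutoff $\chi\in C_0^\infty(3Q)$ equal to $1$ on $2Q$. Extend $\chi(\B-m_{3Q}(\D_1))+(1-\chi)\I$ and $\chi(g-m_Q(g))$ periodically from $3Q$. For these data, \eqref{carl} is Lemma \ref{Lcore} rescaled. The two diffusions agree until they leave $2Q$. By \eqref{mom}, the square of the error made in $(g-P_tg)(x)$, $x\in Q$, is at most $Nt^{5/4}\delta(Q)^{-1/2}w(x)$. This proves \eqref{carl}.

Let $f\in C_0^\infty$ be nonzero and let $\mathcal M$ be the uncentered maximal operator. For $i\in\mathbb Z$ set
\[
O_i=\{\mathcal M\nabla f>2^i\},\qquad\delta_i=\operatorname{dist}(\cdot,O_i^c),\qquad T_i=\{(x,t):0<t<\delta_i(x)^2\}.
\]
The restriction of $f$ to $O_i^c$ has an extension $f_i$ with Lipschitz constant $N2^i$. Then $|f_{j+1}-f_j|\le N2^j\delta_j$, and $f_j=f$ for large $j$. Applying \eqref{carl} to Whitney cubes of $O_i$ gives
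\[
\iint_{T_i}|f_{i+1}-P_tf_{i+1}|^2\,\frac{dx\,dt}{t^2}\le N4^i\int_{O_i}w .
\]
Let $g=f-f_i$. We have $|g-P_tg|^2\le2|g|^2+2P_t|g|^2$. By \eqref{mom}, the diffusion of $L^*$ started at $y\in O_i$ satisfies $(X_t,t)\notin T_i$ with probability at most $Nw(y)\min\{1,t/\delta_i(y)^2\}^{5/4}$. Hence
\[
\iint_{T_i^c}|g-P_tg|^2\,\frac{dx\,dt}{t^2}\le N\int_{O_i}\frac{|g|^2}{\delta_i^2}\,w\le N\int_{O_i}\Big(\sum_{j\ge i}2^j\frac{\delta_j}{\delta_i}\Big)^2w .
\]
The weak type inequality, applied to $\nabla f$ restricted to $B_{4\delta_i(y)}(y)$, shows that $\delta_j(y)^n\le N2^{i-j}\delta_i(y)^n$ for $j\ge i$. We write $f=f_{i+1}+(f-f_{i+1})$ on $T_i\setminus T_{i+1}$ and sum in $i$. By Proposition \ref{Psq},
\[
\|\sqrt Lf\|_2^2\le N\int(\mathcal M\nabla f)^2\,w\,dx .
\]
Since $\frac2p+\frac rq=1$, \eqref{w} gives \eqref{main}. General $f$ and approximable $L$ follow from Fatou's lemma and Proposition \ref{Psq} with $\phi(z)=z/(1+z)$.

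It remains to prove Lemma \ref{Lcore}. The diffusion still runs in $\R^n$. For functionals of the path that are invariant under integer translations we write
\[
\overline\E=\int_{\mathbb T}\E^x\,dx=\int_{\mathbb T}\E_y\,dy .
\]
The stopping time arguments take place on the time axis. For a dyadic interval $I\subset[0,1]$, $\E_I$ and $\PP_I$ denote conditioning on $\mathcal F_{\inf I}$. A random family of dyadic intervals is \emph{adapted} if membership of each $I$ is $\mathcal F_{\inf I}$-measurable. A \emph{tree} with top $J$ is a finite family of dyadic subintervals of $J$ that contains the ancestors, up to $J$, of its members. Its \emph{leaves} are the maximal dyadic subintervals of $J$ outside the family.

The \emph{level} of $I$ is the least power of two $K\ge4$ such that $\E_{I'}m_{I'}(\mu)\le K^3$ for all dyadic $I'\supset I$. Fix a large integer $k_0$. The intervals of level $K$ and length at least $2^{-k_0}$ form adapted trees $\mathcal T$ with disjoint tops $I_0$. Since $\E_{I_0}m_{I_0}(\mu)\ge(K/2)^3$, Jensen's inequality gives
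\begin{equation}\label{tops}
\overline\E\sum|I_0|\le NK^{-r}\int_{\mathbb T}(2+|\D|)^r .
\end{equation}

Fix $K$. Let $M$ be the $\R^n$-valued martingale with components $M^{\g_i}$, where $\g_i=K^{-1/2}(\B^\top+K)e_i$. Put
\[
U_I=\E[M_I\,|\,X_{\inf I},X_{\sup I}],\qquad\C(I)=|I|^{-1}\E_I[U_I\otimes U_I].
\]
For $I$ of level $K$, the inequalities of Jensen and Burkholder give
\begin{equation}\label{third}
\E_I|U_I|^3\le\E_I|M_I|^3\le N(K|I|)^{3/2}.
\end{equation}
For $s\in J$ let $V^J_s=\E[U_J|\mathcal F_s]$, a function of $X_{\inf J}$ and $X_s$. By the Markov property, $\E_S[M_S\otimes V^J_S]=\E_S[U_S\otimes V_S^J]$ for $S\subset J$. Martingale increments are orthogonal. So, for every adapted dyadic partition $\{S\}$ of $J$ of bounded depth,
\begin{equation}\label{pyth}
\E_J\sum_S|S|\,\C(S)-|J|\,\C(J)=\E_J\sum_S(U_S-V^J_S)\otimes(U_S-V^J_S)\ge0 .
\end{equation}

\begin{lemma}\label{Llow}
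There is $m\le N\log K$ such that, if $I$ has level $K$ and $S$ runs over its descendants of generation $m$, then $\E_I\sum_S|S|\,\C(S)\ge2|I|\,\I$.
\end{lemma}

\begin{proof}
Scale to $I=[0,1]$ and write $\E$ for $\E_I$. Let $h=2^{-m}$, $\rho=h^{1/4}$, $|\xi|=1$ and $\phi(x)=\rho e^{i\xi\cdot x/\rho}$. Let $\Psi_S$ be the increment of $\phi(X)$ over $S$, and put $\|\Psi\|^2=\sum\E|\Psi_S|^2$. For $s\in S$ let $u=P_{\sup S-s}\phi$ and $\chi=u-\phi$, so that $|\chi|\le2\rho$.

On $S$, the process $\E[|\phi(X_{\sup S})-\phi(X_s)|^2|\mathcal F_s]$ differs from $(|\phi|^2-2\Re\,u\bar\phi)(s,X_s)$ by a martingale. It\^o's formula gives, with all integrands evaluated along the path,
\begin{align*}
\|\Psi\|^2&=2\Re\,\E\int_0^1\big[\chi\,\nabla\cdot(\B\nabla\bar\phi)+2\A\nabla u\cdot\nabla\bar\phi-\A\nabla\phi\cdot\nabla\bar\phi\big]\,ds\\
&=2\Re\,\E\int_0^1\big[\nabla\cdot(\chi\B\nabla\bar\phi)+\B^\top\nabla\bar\phi\cdot\nabla u\big]\,ds .
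\end{align*}
Also $\nabla\bar\phi\cdot\nabla u=1+\nabla\cdot(\chi\nabla\bar\phi)-\chi\Delta\bar\phi$. Hence, with $\g=(\B^\top+K)\nabla\bar\phi$,
\[
\Re\sum_S\E[M^\g_S\Psi_S]=\|\Psi\|^2+2K+2\Re\,\E\int_0^1\big[\nabla\cdot(\chi(K-\B)\nabla\bar\phi)-K\chi\Delta\bar\phi\big]\,ds .
\]
Lemma \ref{Ldisp} gives $\sum|S|\,\E\operatorname{diam}X(S)\le NK^2h^{1/2}$. This bounds the mean of $|\chi|$, while $|\Delta\phi|=1/\rho$. The same lemma, on $[0,1]$, bounds the divergence term. So the last expectation is $O(K^3h^{1/4})$.

Next replace $M^\g_S$ by $-i\sqrt K\,e^{-i\xi\cdot X_{\inf S}/\rho}\,\xi\cdot M_S$. By H\"older's inequality, the mean squares of the errors add up to at most
\[
NK^2\sum_S\E\int_S\mu^{2/3}\min\{1,\operatorname{diam}X(S)/\rho\}^2\,ds\le NK^5h^{1/12}.
\]
As $\Psi_S$ depends only on $X_{\inf S}$ and $X_{\sup S}$, we may then replace $M_S$ by $U_S$. For $h\le K^{-N}$ we obtain
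\[
2\sqrt K\,\|\Psi\|\le\|\Psi\|^2+K\le\sqrt K\,\|\Psi\|\Big[\Big(\sum\E|\xi\cdot U_S|^2\Big)^{1/2}+\tfrac12\Big].
\]
The second inequality shows that $\|\Psi\|\ne0$, and the lemma follows.
\end{proof}

We measure pairs of times $a<b$ by $d\nu=da\,db/t$, where $t=b-a$. Let $I(a,b)$ be the first dyadic interval inside $[a,b]$ with length in $(t/4,t/2]$. A pair \emph{belongs} to a tree if the smallest dyadic interval containing $[a,b]$ does. For every dyadic $S$,
\begin{equation}\label{geo}
\nu\{I(a,b)=S\}+\nu\{I(a,b)\subset S,\ [a,b]\not\subset S\}\le N|S| .
\end{equation}

Let $\eta=2^{-10}$ and let $\mathcal O$ be a fixed compact set of nonnegative matrices. Let $\Gamma_s$ be an adapted process of nonnegative matrices on $J$, extended by zero. For a pair $(a,b)$ put $\Sigma=m_{[a-t,a]}(\Gamma)$, which is known at time $a$, and
\[
\alpha_0=\min\Big\{1,\ \sup_{a\le s\le b}\frac1t\Big|\int_a^s(\Gamma-\Sigma)\Big|\Big\},\qquad
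\alpha=\begin{cases}\alpha_0&\text{if }\operatorname{dist}(\Sigma,\mathcal O)\le\eta,\\1&\text{otherwise.}\end{cases}
\]
Call $I$ \emph{safe} if $\PP_I(m_I(\Gamma)\in\mathcal O)\ge\frac12$.

\begin{lemma}\label{Lstab}
The integral of $\alpha^2\,d\nu$ over the pairs in $J$ with $I(a,b)$ safe has $\E_J$-mean at most $N\E_J\int\tr\Gamma$.
\end{lemma}

\begin{proof}
Let $\tau(s)=s+\int_{-\infty}^s\tr\Gamma$, and define $\Phi$ by $\Phi(\tau(s))=\int_{-\infty}^s\Gamma$. Then $\Phi$ is Lipschitz, $s=\tau-\tr\Phi$, and $\int|\Phi'|^2\le\int\tr\Gamma$.

Suppose $\tr\Gamma$ has mean at most $N$ on some interval $I'\subset[a-t,b]$ with $|I'|\ge t/4$. We claim that $\alpha_0\le N\beta(\tau(s),N_1t)$ for $s\in I'$, when $N_1$ is large. We may assume that this $\beta$ is small. As $|\tau(I')|\le N|I'|$, the affine approximation to $\tau\mapsto s$ has slope at least $1/N$. So the interval of approximation contains $\tau([a-t,b])$, and there $\int^s\Gamma$ is within $N\beta t$ of an affine function of $s$. This proves the claim. We average its square over $s\in I'$ and use $ds\le d\tau$ and Proposition \ref{Pdo}. The integral of $\alpha_0^2\,d\nu$ over all such pairs is then at most $N\int\tr\Gamma$.

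This covers the pairs with $\operatorname{dist}(\Sigma,\mathcal O)\le\eta$. For the others let $I=I(a,b)$. The event that $\operatorname{dist}(\Sigma,\mathcal O)>\eta$ and $I$ is safe lies in $\mathcal F_{\inf I}$. With at least half of its probability we also have $m_I(\Gamma)\in\mathcal O$. In that case $\alpha_0\ge\eta/8$, and the previous bound applies with $I'=I$.
\end{proof}

As a first application, take a tree $\mathcal T$ of level $K$, a number $h\ge K^3$, $\Gamma=\mu/h$ and $\mathcal O=[0,2]$. Each unsafe interval lies in a maximal dyadic $S\subset I_0$ with $\E_Sm_S(\mu)>h$. These $S$ are not in $\mathcal T$, and $\E_{I_0}\sum|S|\le K^3|I_0|/h$. Moreover, $\Theta(a,b)^3>4h$ forces $\alpha=1$. By \eqref{geo},
\begin{equation}\label{large}
\E_{I_0}\nu\{(a,b)\text{ belonging to }\mathcal T:\ \Theta(a,b)^3>4h\}\le NK^3|I_0|/h .
\end{equation}

From now on $Z=K^{-1}M^{\g}$ with $\g=\B^\top\nabla f$. We take for $\mathcal O$ the set of nonnegative $(n+1)\times(n+1)$ matrices with trace at most a large constant $N_2$ and with upper $n\times n$ block at least $\I/64$.

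\begin{lemma}\label{Lcor}
Each tree $\mathcal T$ of level $K$ is a disjoint union of adapted trees $\mathcal R_J$, with tops $J$, as follows. On each $J$ there is an $\R^n$-valued martingale $H$, with $H_s$ a function of $X_{\inf J}$ and $X_s$. If $\Gamma$ is the density of the bracket of $(H,Z)$ on $J$, then
\[
\E_{I_0}\sum_J\Big(|J|+\int_J\tr\Gamma+\iint_{\mathcal R_J}\alpha^2\,d\nu\Big)\le NK(\log K)^2|I_0| ,
\]
where the last integral is over the pairs belonging to $\mathcal R_J$.
\end{lemma}

\begin{proof}
Call $I\in\mathcal T$ degenerate if $\C(I)\ge\I$ fails. For such $I$, Lemma \ref{Llow} and \eqref{pyth} give $\E_I\sum|S|\tr\C(S)-|I|\tr\C(I)\ge|I|$, with $S$ as in that lemma. The left side is nonnegative for every $I$. In the mean, its sum over all $I\subset I_0$ telescopes to at most $m\,\E_{I_0}|M_{I_0}|^2$. So the degenerate intervals have mean total length at most $NK\log K\,|I_0|$.

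Start with $J=I_0$. If $J$ is degenerate, let $\mathcal R_J=\{J\}$ and $H=0$. The pairs belonging to this tree have measure $|J|\log2$. Otherwise let $\mathbf Q=\C(J)^{-1/2}$ and $H=\mathbf QV^J$. Let $\mathcal R_J$ be the largest subtree of $\mathcal T$ with top $J$ whose members satisfy
\begin{equation}\label{stop}
|\mathbf Q\C(I)\mathbf Q-\I|\le\tfrac14,\qquad\E_I|\mathbf QU_I-H_I|^2\le\tfrac1{16}|I| .
\end{equation}
The leaves which lie in $\mathcal T$ become new tops.

The function $F(\C)=2\tr\C-\log\det(\I+\C)$ is convex, with gradient at least $\I$ and with $0\le F\le2\tr\C$. If $J$ is not degenerate and a leaf $S$ violates the first condition in \eqref{stop}, then $F(\C(S))$ exceeds the tangent plane of $F$ at $\C(J)$ by at least $1/N$. If $S$ violates the second, then $\E_S|U_S-V_S^J|^2\ge|S|/16$. So, by \eqref{pyth}, the quantity
\[
\E_J\sum_{\text{leaves}}|S|F(\C(S))-|J|F(\C(J))
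\]
is always nonnegative, and for nondegenerate $J$ it is at least $N^{-1}\E_J\sum_{\text{leaves in }\mathcal T}|S|$. Telescoping and \eqref{third} give
\begin{equation}\label{pack}
\E_{I_0}\sum|J|\le NK\log K\,|I_0| .
\end{equation}

By construction, $\E_Im_I(\tr\Gamma)\le N$ for $I\in\mathcal R_J$. Let $J$ be nondegenerate, $S\in\mathcal R_J$ and $|\xi|=1$. By \eqref{stop}, $\E_S[(\xi\cdot\mathbf QU_S)(\xi\cdot H_S)]\ge|S|/2$. Stop $\xi\cdot H$ when its bracket over $S$ reaches $R|S|$. This happens with probability at most $N/R$. By \eqref{third} and H\"older's inequality, it changes the last expectation by at most $NK^{1/2}R^{-1/6}|S|$. With $R=NK^3$, the Cauchy--Schwarz inequality gives
\[
\E_S\min\{\langle\xi\cdot H\rangle_S,R|S|\}\ge|S|/8 .
\]

Let $I\in\mathcal R_J$ and let $S$ run over its descendants of generation $m'$. Summing the last inequality, we find that $\langle\xi\cdot H\rangle_I$ is at least $\frac18\sum_{S\in\mathcal R_J}|S|$ plus a sum of martingale differences of variance at most $R^22^{-m'}|I|^2$. We choose $m'\le N\log K$ so that, with $\PP_I$-probability at least $\frac34$, these sums have modulus at most $|I|/32$ for all $\xi$ in a fixed fine net of the sphere.

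Suppose that $\E_I\sum_{S\notin\mathcal R_J}|S|\le|I|/16$. Then each of the events $\sum_{S\in\mathcal R_J}|S|\ge|I|/2$ and $m_I(\tr\Gamma)\le N_2$ has probability at least $\frac78$. Hence $I$ is safe. Each leaf affects this condition for at most $m'$ of its ancestors, so the unsafe members of $\mathcal R_J$ have mean total length at most $16m'|J|$. Lemma \ref{Lstab} and \eqref{geo} now give $\E_J\iint_{\mathcal R_J}\alpha^2d\nu\le N\log K\,|J|$, and \eqref{pack} finishes the proof.
\end{proof}

\begin{lemma}\label{Lchain}
Let $Y_k$ be real random variables indexed by a finite interval of integers, and let $\mathcal B$ be a random set of indices. Assume that all $Y_k$ vanish when $\mathcal B$ is empty. Assume also that
\[
\Big\|1_{\{\mathcal B\cap\mathcal I=\emptyset\}}\sum_{k\in\mathcal I}\theta_kY_k\Big\|_{L^4}\le\kappa
\]
for every interval $\mathcal I$ and all constants $\theta_k$ with $\sum\theta_k^2\le1$. Then
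\[
\sum_k|\E[Y_k;k\notin\mathcal B]|^2\le N\kappa^2\,\E\#\mathcal B .
\]
\end{lemma}

\begin{proof}
Let $\pi(\mathcal I)=\E\#(\mathcal B\cap\mathcal I)$. Let $T(\mathcal I)$ be the $\ell^2(\mathcal I)$ norm of the sequence $\E[Y_k;k\notin\mathcal B,\ \mathcal B\cap\mathcal I\ne\emptyset]$. Split $\mathcal I$ into one point and two intervals $\mathcal I_\pm$ with $\pi(\mathcal I_\pm)\le\pi(\mathcal I)/2$. For each of the three parts, separate the event that $\mathcal B$ misses this part but meets $\mathcal I$. Duality and H\"older's inequality give
\[
T(\mathcal I)\le\big(T(\mathcal I_-)^2+T(\mathcal I_+)^2\big)^{1/2}+\sqrt3\,\kappa\min\{1,\pi(\mathcal I)\}^{3/4}.
\]
Iterating from the whole index set, we get the bound
\[
\sqrt3\,\kappa\sum_{j\ge0}2^{j/2}\min\{1,2^{-j}\E\#\mathcal B\}^{3/4}\le N\kappa(\E\#\mathcal B)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcore}]
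For $b\in(\frac12,1)$ and $\vartheta\in(\frac14,\frac12)$ put $t_k=2^{-k}\vartheta$ and $a_k=b-t_k$. The \emph{indices} are $k=0,\dots,k_0-2$. We write $\mathbf E$ for $\overline\E$ followed by integration in $db\,d\vartheta/\vartheta$. This integration turns a sum over the pairs $(a_k,b)$ into an integral with respect to $\nu$.

We say that $k$ belongs to a tree when $(a_k,b)$ does. This is known at time $a_k$, and the indices belonging to one tree are consecutive. Each index belongs to exactly one tree $\mathcal T$, whose level we call the level of $k$.

Let $h_k$ be $-1$ on the first half of $[a_k,a_{k+1}]$, $1$ on the second half, and $0$ elsewhere. For $\g=\B^\top\nabla f$, testing against functions of $X_b$ gives $\E_yM^\g_I=2\int_IP^*_{b-s}L^*f(y)\,ds$. Therefore
\begin{equation}\label{rep}
\E_y\int h_k\,dM^\g=2P^*_{t_k/2}(1-P^*_{t_k/4})^2f(y).
\end{equation}
Fix $K$. Let $Y_k=t_k^{-1/2}\int h_k\,dZ$ if $k$ has level $K$, and $Y_k=0$ otherwise. We shall prove
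\begin{equation}\label{goal}
\mathbf E\sum_k|\E[Y_k|X_b]|^2\le NK(\log K)^3\,\overline\E\sum|I_0| .
\end{equation}
Multiply \eqref{goal} by $K^2$, take square roots and sum over the levels. By \eqref{tops} and $r>3$, the series converges. Letting $k_0\to\infty$ and using \eqref{rep}, we bound the part $t<\frac12$ of the third square function in Proposition \ref{Psq}. The part $t\ge\frac12$ is trivial, so the lemma follows.

\emph{Step 1: bridges.} Let $k$ belong to a tree $\mathcal R_J$. Take $H$, $\Gamma$, $\Sigma$ and $\alpha_k=\alpha$ for this tree and the pair $(a_k,b)$. Let $\Sigma_k$ be the upper $n\times n$ block of $\Sigma$ and $\sigma_k$ the column next to it. Write $H_b$ as a function of $X_{\inf J}$ and $X_b$, and let $z$ be its value when $X_b$ is replaced by $y$. Then $z$ is known at time $a_k$, and $z=H_b$ under $\PP_y$.

Suppose that $\operatorname{dist}(\Sigma,\mathcal O)\le\eta$. Let $\tau$ be the first time $s\ge a_k$ at which $|\int_{a_k}^s(\Gamma-\Sigma)|=\eta t_k$, or $a_{k+1}$ if that is earlier. For $a_k\le s\le\tau$,
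\[
\mathbf R_s:=t_k\Sigma_k-\langle H\rangle_{[a_k,s]}=(b-s)\Sigma_k+O(\alpha_kt_k),\qquad\mathbf R_s\ge t_k\I/N .
\]
Let $\varphi_{\mathbf R}$ be the centered Gaussian density with covariance $\mathbf R$. By It\^o's formula,
\[
\Lambda_k=\varphi_{\mathbf R_\tau}(z-H_\tau)\big/\varphi_{\mathbf R_{a_k}}(z-H_{a_k})
\]
is the stochastic exponential of $\int_{a_k}^\tau\mathbf R^{-1}(z-H)\cdot dH$.

Put $c=\Sigma_k^{-1}\sigma_k$ and $\psi(s)=(b-s)^{-1}\int_{a_k}^sh_k$. Then $\psi$ vanishes after $a_{k+1}$, and $\psi'=(h_k+\psi)/(b-s)$. Define
\begin{gather*}
Z'_s=t_k^{-1/2}\int_{a_k}^{s\wedge\tau}(h_k\,dZ+\psi\,c\cdot dH),\qquad
\Xi_s=\int_{a_k}^{s\wedge\tau}\mathbf R^{-1}d\langle Z',H\rangle,\\
\widetilde Y_k=Z'_\tau-\int_{a_k}^\tau(z-H)\cdot d\Xi .
\end{gather*}
For all remaining indices put $\Lambda_k=1$ and $\widetilde Y_k=0$. The bracket of $Z'$ is at most $N$, and $\Lambda_k\exp(\theta\widetilde Y_k-\frac12\theta^2\langle Z'\rangle_\tau)$ is again a stochastic exponential. Hence, for each fixed $y$ and $\theta\in\R$,
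\begin{equation}\label{super}
\E\big[\Lambda_ke^{\theta\widetilde Y_k-N\theta^2}\,\big|\,\mathcal F_{a_k}\big]\le1 .
\end{equation}

\emph{Step 2: the errors.} Now set $z=H_b$. On the event $\alpha_k<\eta$ we have $\tau=a_{k+1}$, and integration by parts gives
\[
\varepsilon_k:=\widetilde Y_k-Y_k=\int_{a_k}^b\big(t_k^{-1/2}\psi\,c-\Xi\big)\cdot dH .
\]
Put $\varepsilon_k=0$ off this event. The functions $h_k/(b-s)$ and $\psi/(b-s)$ have total variation at most $N/t_k$. So the equation for $\psi'$ shows that the integrand is $O(\alpha_kt_k^{-1/2})$ until $|\int_{a_k}^s(\Gamma-\Sigma)|$ first reaches $\eta t_k$. Up to that time the bracket of $H$ grows by at most $Nt_k$. Stopping there, we get
\begin{equation}\label{eps}
\E[\varepsilon_k^2|\mathcal F_{a_k}]\le N\E[\alpha_k^2|\mathcal F_{a_k}] .
\end{equation}

Next let $\zeta_k=t_k^{-1/2}H_{[a_k,b]}$, $\zeta_k^+=t_{k+1}^{-1/2}H_{[a_{k+1},b]}$ and $\Sigma_k^+=t_{k+1}^{-1}\langle H\rangle_{[a_k,a_{k+1}]}$. If $k+1$ belongs to the same tree, then $\zeta_k^+=\zeta_{k+1}$ and $\Sigma_k^+=\Sigma_{k+1}$. Write $\ell(\Sigma,\zeta)=\log\det\Sigma+\Sigma^{-1}\zeta\cdot\zeta$. When $\alpha_k<\eta$,
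\[
2\log\Lambda_k=n\log2+\ell(\Sigma_k,\zeta_k)-\ell(2\Sigma_k-\Sigma_k^+,\zeta_k^+).
\]
Let $\Delta_k=(\Sigma_k^+)^{-1}-(2\Sigma_k-\Sigma_k^+)^{-1}$ if $\tau$ is defined and equals $a_{k+1}$, and let $\Delta_k=0$ otherwise. This matrix is $O(\alpha_k)$ and is known at time $a_{k+1}$. We expand the determinants and apply It\^o's formula to $\Delta_k\zeta_k^+\cdot\zeta_k^+$. The terms $\tr(\Delta_k\Sigma_k)$ cancel, and for $\alpha_k<\eta$ we get
\begin{equation}\label{log}
2\log\Lambda_k=n\log2+\ell(\Sigma_k,\zeta_k)-\ell(\Sigma_k^+,\zeta_k^+)+G_k+O(\alpha_k^2),
\end{equation}
where $G_k=2t_{k+1}^{-1}\int_{a_{k+1}}^b\Delta_k(H_s-H_{a_{k+1}})\cdot dH_s$.

Fix $N_3\ge1$ so that $\alpha_k<\eta$ implies $m_{[a_k,b]}(\tr\Gamma)\le N_3$. Call $k$ \emph{regular} if $\alpha_k<\eta$ and
\begin{equation}\label{reg}
\int_{a_{k+j}}^b\tr\Gamma\le N_32^{-j/2}t_k\quad\text{for all }j\ge0 .
\end{equation}
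Stop $H$ as soon as some $\int_{a_{k+j}}^s\tr\Gamma$ exceeds its bound in \eqref{reg}. For $j\ge1$, let $G_{k,j}$ be the part over $[a_{k+j},a_{k+j+1}]$ of the integral defining $G_k$, computed with the stopped martingale. For regular $k$ we have $G_k=\sum_jG_{k,j}$. For each $j$, the $G_{k,j}$ are martingale differences in $k$, and
\begin{equation}\label{G}
\E[G_{k,j}^2|\mathcal F_{a_k}]\le N2^{-j/2}\,\E[\alpha_k^2|\mathcal F_{a_k}] .
\end{equation}
For indices of other levels put $\alpha_k=\varepsilon_k=G_{k,j}=0$.

\emph{Step 3: the breaks.} Let $\mathcal B$ consist of the following indices of level $K$:
\begin{enumerate}
\item the first and last index belonging to each $\mathcal R_J$;
\item those at which the running sum of $\alpha_k^2+\varepsilon_k^2$ reaches or passes a new integer;
\item for each $j\ge1$, those at which the sum of the $G_{k,j}$, restarted after the previous such index, exceeds $2^{-j/8}$ in modulus;
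\item the irregular ones.
\end{enumerate}
We claim that
\begin{equation}\label{breaks}
\mathbf E\,\#\mathcal B\le NK(\log K)^2\,\overline\E\sum|I_0| .
\end{equation}
For (1) and (2) this follows from Lemma \ref{Lcor} and \eqref{eps}. For (3), optional stopping bounds the mean number for a given $j$ by $2^{j/4}\sum_k\mathbf E\,G_{k,j}^2$, and we use \eqref{G}.

For (4), fix $\mathcal R_J$. Let $\gamma_k=m_{[a_k,b]}(\tr\Gamma)$ and $\gamma^*=\mathcal M(\tr\Gamma)(b)$. Let $\mathcal S$ consist of the indices of this tree with $\alpha_k\ge\eta$, together with the $\lceil\log_2^+\gamma^*\rceil$ integers following its last index. We have $\gamma_{k+1}\le2\gamma_k$ and $\gamma_k\le\gamma^*$. So, for an index $k\notin\mathcal S$ of the tree,
\[
\gamma_{k+j}\le N_32^{\#(\mathcal S\cap(k,k+j])}.
\]
Thus \eqref{reg} can fail only if $\mathcal S$ fills more than half of some interval $(k,k+j]$. By the maximal inequality on $\mathbb Z$, this happens for at most $N\#\mathcal S$ values of $k$. The weak type inequality gives $\int_J\log^+\gamma^*\,db\le N\int\tr\Gamma$. Lemma \ref{Lcor} now yields \eqref{breaks}.

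\emph{Step 4: intervals without breaks.} Fix $y$, an interval $\mathcal I=[k_1,k_2]$ of indices, and constants $\theta_k$ with $\sum\theta_k^2\le1$. Let $\omega=\pm\sqrt{\log K}$. By \eqref{super}, Lemma \ref{Linfo} applies to
\[
\Lambda=\prod_{k\in\mathcal I}\Lambda_k\exp\big(\omega\theta_k\widetilde Y_k-N\omega^2\theta_k^2\big),\qquad s=a_{k_1},\quad s'=a_{k_2+1}.
\]
Suppose that $\mathcal B\cap\mathcal I=\emptyset$. Then either all $Y_k$, $k\in\mathcal I$, vanish, or $\mathcal I$ consists of regular indices of a single tree. In the second case the sums over $\mathcal I$ of $\alpha_k^2$, $\varepsilon_k^2$ and $G_k$ are bounded by $N$ in modulus. So \eqref{log} telescopes to
\[
\sum_{\mathcal I}\log\Lambda_k\ge\frac n2\log\frac{b-s}{b-s'}-N-N|\zeta_{k_2}^+|^2 .
\]
The leading term is exactly the one in Lemma \ref{Linfo}. After cancelling it, we are left with
\[
\omega\sum_{\mathcal I}\theta_kY_k\le N\log K+N|\zeta^+_{k_2}|^2+N\log(1+d_s)+\cE .
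\]

We now enlarge $\mathcal B$ by the indices of level $K$ with $\Theta_k:=\Theta(a_k,b)>2K$. By \eqref{large}, \eqref{breaks} still holds. When the enlarged set misses $\mathcal I$, Lemma \ref{Ldisp} gives
\[
\log(1+d_{a_{k+j}})\le N(j+\log K+\cE)\qquad(k=k_1,k_2;\ j\ge0).
\]
Apply \eqref{self} to the components of $H$ on each $[a_{k_2+j},a_{k_2+j+1}]$, and use \eqref{reg}. Summing in $j$ gives $|\zeta_{k_2}^+|^2\le N(\log K+\cE)$. Using both signs of $\omega$, we conclude that
\[
1_{\{\mathcal B\cap\mathcal I=\emptyset\}}\Big|\sum_{\mathcal I}\theta_kY_k\Big|\le N\sqrt{\log K}\;\cE .
\]
So, for almost every $y$, Lemma \ref{Lchain} applies under $\PP_y$ and gives
\[
\sum_k|\E_y[Y_k;k\notin\mathcal B]|^2\le N\log K\;\E_y\#\mathcal B .
\]

Finally, \eqref{self} and Lemma \ref{Ldisp} give $K|Y_k|\le N\Theta_k(\log\Theta_k)^{1/2}\cE$ for every $k$. Hence
\[
\sum_k|\E_y[Y_k;k\in\mathcal B]|^2\le NK^{-2}\,\E_y\sum_{k\in\mathcal B}\Theta_k^2\log\Theta_k .
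\]
The terms with $\Theta_k\le2K$ contribute at most $N\log K\,\E_y\#\mathcal B$. By \eqref{large} with $h=2^jK^3$, $j\ge0$, the others contribute at most $N\log K\,\overline\E\sum|I_0|$ after integration. Together with \eqref{breaks}, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $Q$ be the unit cube. For a bounded coercive matrix $\B$ on $Q$, let $j_t(\B)$ be the infimum of $\|u-x_1\|^2_{L^2(Q)}$ over all weak solutions $u\in H^1_{loc}(Q)$ of $u-t\nabla\cdot(\B\nabla u)=x_1$. Put
\[
\mathcal J(\B)=\int_0^\infty j_t(\B)\,\frac{dt}{t^2}.
\]

\begin{lemma}\label{Lex}
Let $n\ge3$. For each large integer $K$ there is a real skew-symmetric $\D$ on $Q$ with $|\D|\le NK$ and $\mathcal J(\I+\D)\ge K^3/N$.
\end{lemma}

\begin{proof}
We take $n=3$. In higher dimensions one adds the block $\I/8$ to every matrix below. Recall from \cite{MT} that layers of period $\epsilon$ normal to $e_i$ $H$-converge, as $\epsilon\to0$, to the matrix obtained by averaging
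\begin{equation}\label{lam}
\frac1{B_{ii}},\qquad\frac{B_{ij}}{B_{ii}},\qquad\frac{B_{ji}}{B_{ii}},\qquad B_{jk}-\frac{B_{ji}B_{ik}}{B_{ii}}\qquad(j,k\ne i).
\end{equation}
Moreover, $H$-convergence is local, and weak $H^1_{loc}$ limits of solutions solve the limit equation.

Suppose that $\B$ is constant on a finite union $\Omega$ of boxes. Let $\B^\epsilon$ be obtained by replacing $\B$ on $\Omega$ with layers which have that constant as their limit. Caccioppoli's inequality and compactness give $\liminf j_t(\B^\epsilon)\ge j_t(\B)$. So a fine lamination decreases $\mathcal J$ as little as we wish.

For $1/K\le\varrho\le K$ put $a=1/(1+\varrho)$ and
\[
\B_\varrho=\begin{pmatrix}K^2(1-a)&K^{3/2}a&0\\-K^{3/2}a&Ka&0\\0&0&K\end{pmatrix}.
\]
By \eqref{lam}, layers normal to $e_2$ average $\varrho$, and layers normal to $e_1$ average $1/\varrho$. Thus $\B_1$ is a laminate, normal to $e_2$, of $\B_{1/2}$ and $\B_K$, the latter in proportion $1/(2K-1)$. In turn $\B_{1/2}$ is a laminate, normal to $e_1$, of $\B_1$ and $\B_{1/K}$, the latter in proportion $1/(K-1)$. After these two steps, the value $\B_1$ is restored on a fraction at least $1-3/K$ of $\Omega$.

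We show that the first step increases $\mathcal J$. For its layers of period $1$, let $L_1=-\partial_2B_{22}\partial_2$ on the circle. Let $\chi$ be periodic with $\chi'=\sqrt K(1-\frac1{2a})$. Then $B_{21}+B_{22}\chi'$ is constant. Put $v_\tau=\tau L_1(1+\tau L_1)^{-1}\chi$ and $t=\epsilon^2\tau$. The function $x_1+\epsilon v_\tau(x_2/\epsilon)$ solves the equation defining $j_t(\B^\epsilon)$ in $\Omega$. By Caccioppoli's inequality, any solution with $\|u-x_1\|_2=O(\epsilon)$ differs from it by $O(\epsilon^2)$ in $L^2_{loc}(\Omega)$. Hence $\liminf\epsilon^{-2}j_{\epsilon^2\tau}(\B^\epsilon)\ge|\Omega|\,\|v_\tau\|_2^2$. By the spectral theorem,
\[
\int_0^\infty\|v_\tau\|_2^2\,\frac{d\tau}{\tau^2}=\int_0^1B_{22}|\chi'|^2\ge\frac{K^2}{48}.
\]
We apply Fatou's lemma separately to $t<t_0$ and $t>t_0$, and let $t_0\to0$. This gives
\[
\liminf_{\epsilon\to0}\mathcal J(\B^\epsilon)\ge\mathcal J(\B)+|\Omega|K^2/48 .
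\]
Starting from $\B=\B_1$ and repeating the two steps $K$ times, we reach a field with values among the $\B_\varrho$ and with $\mathcal J\ge K^3/N$.

It remains to express each $\B_\varrho$ as an iterated laminate of matrices $\I/8+\D$ with $|\D|\le3K$. Define $\beta,\gamma>0$ by $\beta^2=K(Ka-\frac18)$ and $\beta\gamma=K^{5/2}a$. Then $\beta\le K$ and $\gamma^2\le2K^3$. By \eqref{lam}, $\B_\varrho$ is the laminate normal to $e_3$, in equal proportions, of
\[
\begin{pmatrix}K^2(1-a)+\gamma^2/K&0&\pm\gamma\\0&1/8&\pm\beta\\\pm\gamma&\mp\beta&K\end{pmatrix}.
\]
The symmetric block in the variables $x_1,x_3$ has determinant at least $K^2/2$ and trace at most $4K^2$. So each of these two matrices equals $\I/8+\D_0+w_1\otimes w_1+w_2\otimes w_2$, with $\D_0$ skew-symmetric, $|\D_0|\le K$, $w_i\perp e_2$ and $|w_i|\le2K$. Each term $w\otimes w$ is produced by layers normal to $e_2$, in equal proportions, carrying $\pm8^{-1/2}(w\otimes e_2-e_2\otimes w)$ in its place. We finish by multiplying the coefficients by $8$, which multiplies $\mathcal J$ by $8$.
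\end{proof}

Let $K_i=2^i$ for large $i$. Choose disjoint cubes $2Q_i$ in a bounded set, with $|Q_i|=i^{-2}K_i^{-q}$. On $Q_i$ let $\D$ be a rescaled copy of the matrix of Lemma \ref{Lex} for $K_i$, and let $\D=0$ elsewhere. Then $\D\in L^q$.

Let $f=\sum K_i^{q/p}\chi_i\,(x_1-m_{Q_i}(x_1))$, where $\chi_i\in C_0^\infty(2Q_i)$ is a standard cutoff equal to $1$ on $Q_i$. Then $f\in W^{1,p}$. For any realization $L$, the function $u=(1+tL)^{-1}f$ is a weak solution of $u+tLu=f$ in each $Q_i$. By scaling,
\[
\int_0^\infty\|f-(1+tL)^{-1}f\|_2^2\,\frac{dt}{t^2}\ge\frac1N\sum_ii^{-2}K_i^{\frac{2q}p+3-q}=\infty .
\]
By Proposition \ref{Psq}, $f$ is not in the domain of $\sqrt L$. When $q<3$, the same computation applies to any $f\in C_0^\infty$ equal to $x_1$ on $\bigcup Q_i$. \qed

\begin{thebibliography}{99}
\bibitem{ADM} D. Albrecht, X. Duong, A. McIntosh, \emph{Operator theory and harmonic analysis}, Proc. Centre Math. Appl. Austral. Nat. Univ. 34 (1996).
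\bibitem{AK} S. Armstrong, T. Kuusi, \emph{Renormalization group and elliptic homogenization in high contrast}, Invent. Math. (2025).
\bibitem{AN} A. Ataei, K. Nystr\"om, \emph{The Kato square root problem for parabolic operators with an anti-symmetric part in BMO}, arXiv:2210.01663.
\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, Ph. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. 156 (2002).
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. 43 (2015).
\bibitem{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985).
\bibitem{EH} L. Escauriaza, S. Hofmann, \emph{Kato square root problem with unbounded leading coefficients}, Proc. Amer. Math. Soc. 146 (2018).
\bibitem{FP} A. Fannjiang, G. Papanicolaou, \emph{Convection enhanced diffusion for periodic flows}, SIAM J. Appl. Math. 54 (1994).
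\bibitem{Fa} D. Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).
\bibitem{HLM} S. Hofmann, M. Lacey, A. McIntosh, \emph{The solution of the Kato problem for divergence form elliptic operators with Gaussian heat kernel bounds}, Ann. of Math. 156 (2002).
\bibitem{HLMP} S. Hofmann, L. Li, S. Mayboroda, J. Pipher, \emph{$L^p$ theory for the square roots and square functions of elliptic operators having a BMO anti-symmetric part}, arXiv:1908.01030.
\bibitem{LZ} T. Lyons, W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988).
\bibitem{MV} V. Maz'ya, I. Verbitsky, \emph{Form boundedness of the general second-order differential operator}, Comm. Pure Appl. Math. 59 (2006).
\bibitem{MT} F. Murat, L. Tartar, \emph{$H$-convergence}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
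\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
\bibitem{To} B. T\'oth, \emph{Quenched central limit theorem for random walks in doubly stochastic random environment}, Ann. Probab. 46 (2018).
\bibitem{Zh} V. V. Zhikov, \emph{Remarks on the uniqueness of a solution of the Dirichlet problem for second-order elliptic equations with lower-order terms}, Funct. Anal. Appl. 38 (2004).
\end{thebibliography}
\end{document}
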